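# Reflection rank equals proof-theoretic ordinal: a proof in two lemmas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pakhomov and Walsh proved that the $\Pi^1_1$-sound extensions of $\mathsf{ACA}_0$ are well-founded under provable $\Pi^1_1$ reflection, and that for extensions of $\mathsf{ACA}_0^+$ the resulting rank is the proof-theoretic ordinal. We derive both statements from two short lemmas. The first turns a theory into a well-order, and the second turns a well-order into a chain of theories. The proof uses no incompleteness theorem, reflexive induction, conservation theorem, cut elimination or $\Sigma^1_1$ bounding. The first lemma also reduces their $\varepsilon_\alpha$ theorem on iterated reflection to Gentzen's classical bounds.

## 1. Introduction

A *theory* is a recursively enumerable extension of $\mathsf{ACA}_0$, given by a $\Sigma_1$ definition of its axioms. *Sound* means $\Pi^1_1$-sound, and $\mathrm{RFN}(V)$ is the $\Pi^1_1$ sentence saying that $V$ is sound. Put
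$$V\prec T\iff T\vdash \mathrm{RFN}(V),\qquad \operatorname{rk}(T)=\sup\{\operatorname{rk}(V)+1: V\prec T\}.$$
The *proof-theoretic ordinal* $|T|$ is the supremum of the order types of the primitive recursive orders that $T$ proves to be well-orders. The theory $\mathsf{ACA}_0^+$ is $\mathsf{ACA}_0$ plus "every set has an $\omega$-th jump".

**Theorem A** (Pakhomov–Walsh [PW1, Theorems 1.2 and 1.4]).

1. *The relation $\prec$ is well-founded on sound theories.*
2. *If $T$ is a sound extension of $\mathsf{ACA}_0^+$, then $\operatorname{rk}(T)=|T|$.*

### Earlier proofs

In [PW1], part 1 is proved by applying Gödel's second incompleteness theorem to the assertion that a descending sequence exists. Part 2 goes through transfinite progressions of iterated reflection. The inequality $\operatorname{rk}(T)\ge|T|$ comes from an $\omega$-model argument (Lemma 5.13 there). The inequality $\operatorname{rk}(T)\le |T|$ takes three steps:

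- A transfinite induction shows that a theory of large rank, together with a true $\Sigma^1_1$ sentence, proves a long iteration of reflection (Lemma 5.7).
- Reflexive induction, which rests on Löb's theorem, turns that iteration into a well-ordering statement (Lemma 5.14).
- A theorem of Kreisel removes the $\Sigma^1_1$ sentence.

A second proof of part 2, in [W1], combines reflexive induction with infinitary cut elimination formalized in $\mathsf{ACA}_0$.

Lutz and Walsh [LW] remarked that part 1 could be proved by comparing proof-theoretic ordinals. Walsh [W2] did this for $\Sigma^1_1$-definable extensions of $\Sigma^1_1\text{-}\mathsf{AC}_0$, using $\Sigma^1_1$ bounding and a formalized version of it. Building on Walsh [W3], Jeon [J] showed that for sound theories, $|V|<|T|$ holds exactly when $T$ plus some true $\Sigma^1_1$ sentence proves $\mathrm{RFN}(V)$. So the statement of Corollary 2 below is known.

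### What is new

The contribution is the proof. We attach to each theory $V$ one primitive recursive order, the sum of its provable well-orders. It witnesses directly that $V\prec T$ implies $|V|<|T|$. This single step replaces both the incompleteness argument for part 1 and all three steps listed above. Progressions are then unnecessary, and the remaining inequality needs one fixed point and one least-counterexample argument.

The individual devices are not new. Summing provable well-orders is folklore, and [AP] uses the analogous sum of dilators. Padding by computation records is standard; compare [R, Proposition 2.19]. Lemma 3 applies the $\omega$-model idea of [PW1, Lemma 5.13] to the fixed-point formula of [W1, §2.1]. Both lemmas are proved here from the standard facts in Section 2.

Section 3 contains the whole proof of Theorem A. Section 4 obtains the sharper forms stated in the body of [PW1]. Section 5 proves the $\varepsilon_\alpha$ theorem [PW1, Theorem 1.5]. We neither use nor reprove the conservation theorem [PW1, Theorem 1.6], which was the tool for that result.

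## 2. Conventions

**Syntax.** We identify $\mathsf{ACA}_0$ with a single sentence axiomatizing it. Thus "$V$ is a theory" is $\Sigma_1$, and is provable whenever true. A proof includes witnesses that its axioms are axioms, so "$p$ is a $V$-proof of $\theta$" is primitive recursive, and elementary for fixed $V$.

**Reflection.** Let $\pi(x)$ be the usual $\Pi^1_1$ truth definition for $\Pi^1_1$ sentences. The uniform reflection schema for $V$ is
$$\forall x\,\big(\mathrm{Pr}_V(\theta(\dot x))\to\theta(x)\big)\qquad(\theta\in\Pi^1_1).\tag{1}$$
By the Tarski biconditionals, $\mathsf{ACA}_0$ proves, uniformly in the theory $V$, that $\mathrm{RFN}(V)$ implies each instance of (1) and is equivalent to the instance $\theta=\pi$.

**Orders.** We regard a program $e$ as computing a relation $\le_e$ with field $\{x:x\le_e x\}$. The $\Pi^1_1$ formula $\mathrm{WO}(e)$ says that $e$ is total, that $\le_e$ linearly orders its field, and that every nonempty subset of the field has a least element. We identify orders with their programs, and write $\operatorname{otp}$ for order type.

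**Models.** $\mathsf{ACA}_0^+$ proves that every set $X$ belongs to a countable coded $\omega$-model of $\mathsf{ACA}_0$ with a full satisfaction relation (see, e.g., [PW2, §2.2 and Proposition 3.9]). Indeed, $X^{(\omega)}$ yields a list of the sets computable from finite jumps of $X$, and the $\omega$-th jump of this list computes satisfaction. The soundness theorem of first-order logic is provable for such models, by induction on proofs [S, §II.8].

## 3. Proof of Theorem A

### From a theory to a well-order

If $p$ is a $V$-proof of a sentence $\mathrm{WO}(\bar e)$, write $L_p$ for $\le_e$. Add up these orders in the numerical order of their proofs, and put a point $\top$ on top:
$$S_V=\Big(\sum_p L_p\Big)+\{\top\}.$$

To make $S_V$ primitive recursive, represent the point $x$ of $L_p$ by the triple $\langle p,x,t\rangle$, where $t$ is the unique record of the computation of the table of $\le_e$ on $\{0,\dots,x\}$. Admit the triple only if this table is a linear order on its field and $x$ is in that field. Compare two triples first by $p$, and then by the larger of their two tables.

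Thus $S_V$ is a primitive recursive linear order, provably and uniformly in $V$, whether or not $V$ is sound. Whenever $e$ is total and computes a linear order, $x\mapsto\langle p,x,t\rangle$ is a computable isomorphism from $L_p$ onto the $p$-th block.

**Lemma 1.** *$\mathsf{ACA}_0$ proves that for every theory $V$, $\mathrm{RFN}(V)$ implies $\mathrm{WO}(S_V)$.*

*Proof.* By (1) with $\theta=\mathrm{WO}$, every $L_p$ is a well-order. Given a nonempty $X\subseteq S_V$ other than $\{\top\}$, take the least $p$ whose block meets $X$. The least element of $X$ in that block is the least element of $X$. ∎

**Corollary 2.** *If $T$ is sound and $V\prec T$, then $V$ is sound and $|V|<|T|$.*

*Proof.* The sentence $\mathrm{RFN}(V)$ is a $\Pi^1_1$ theorem of $T$, so it is true. By Lemma 1, $T\vdash\mathrm{WO}(S_V)$, so $S_V$ is a well-order of type at most $|T|$. Every order counted in $|V|$ embeds into $S_V$ below $\top$. Hence $|V|<\operatorname{otp}(S_V)\le|T|$. ∎

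### From a well-order to a chain of theories

**Lemma 3.** *Let $L$ be a primitive recursive linear order, and let $T\supseteq\mathsf{ACA}_0^+$ prove $\mathrm{WO}(L)$. There are theories $T_a\prec T$, for $a\in L$, such that $T_b\prec T_a$ whenever $b<_La$.*

*Proof.* By the diagonal lemma, choose a formula $\varphi$ such that
$$\mathsf{ACA}_0\vdash\forall a\,\big(\varphi(a)\leftrightarrow\forall b<_La\ \mathrm{RFN}(T_b)\big),\quad\text{where } T_b=\mathsf{ACA}_0+\varphi(\bar b).\tag{2}$$
If $b<_La$, then this fact is provable, so $T_b\prec T_a$. It remains to show that $T$ proves $\forall a\in L\ \mathrm{RFN}(T_a)$.

Reason in $T$. The statement is $\Pi^1_1$, and any counterexample set would lie in a coded $\omega$-model of $\mathsf{ACA}_0$. So it suffices to verify the statement in each such model $M$, taken with its satisfaction relation. For every $b$,
$$M\models\varphi(b)\quad\Longrightarrow\quad M\models\mathrm{RFN}(T_b).\tag{3}$$
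Indeed, suppose $M\models\varphi(b)$, so that $M\models T_b$. If $M$ thinks that $T_b$ proves $\pi(\bar n)$, then $T_b$ does prove it, because $M$ is an $\omega$-model. Hence $M\models\pi(n)$ by the soundness theorem.

By (3) and (2), if $M\models\varphi(b)$ for all $b<_La$, then $M\models\varphi(a)$. So the set $\{a\in L: M\not\models\varphi(a)\}$ has no least element, and by $\mathrm{WO}(L)$ it is empty. Now (3) gives $M\models\forall a\in L\ \mathrm{RFN}(T_a)$. ∎

### Conclusion

By Corollary 2, a $\prec$-descending sequence of sound theories would give a descending sequence of ordinals. This proves part 1. By induction along $\prec$, the same corollary gives $\operatorname{rk}(T)\le|T|$ for every sound $T$.

Now let $T\supseteq\mathsf{ACA}_0^+$ be sound, and let $L$ be an order counted in $|T|$. Lemma 3 gives a chain of type $\operatorname{otp}(L)$ among the predecessors of $T$, so $\operatorname{rk}(T)\ge\operatorname{otp}(L)$. Taking the supremum over $L$ gives $\operatorname{rk}(T)\ge|T|$. This proves Theorem A. ∎

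## 4. The sharper forms

The body of [PW1] states Theorem A with several refinements, and the same proof gives them.

From here on we also use the Kleene–Brouwer normal form [S, §V.1]. There is a primitive recursive function $k$, whose values are programs for primitive recursive orders, such that
$$\mathsf{ACA}_0\vdash\forall x\,\big(k(x)\text{ computes a linear order}\ \wedge\ (\pi(x)\leftrightarrow\mathrm{WO}(k(x)))\big).\tag{4}$$

**(a) The choice of presentations.** Apply the coding by triples to a single program. It turns a $T$-provable recursive well-order into an isomorphic $T$-provable well-order that is elementary, and provably linear in elementary arithmetic. So $|T|$ is the same whether it is defined by recursive orders, primitive recursive orders, or the notation systems of [PW1, §5.2].

**(b) Part 1 is provable in $\mathsf{ACA}_0$** [PW1, Theorem 3.2]. Reason in $\mathsf{ACA}_0$. Suppose $(V_n)$ is a sequence of theories with $\mathrm{RFN}(V_0)$ and $V_{n+1}\prec V_n$ for all $n$. Each $V_n$ proves the statement in Lemma 1, and hence proves $\mathrm{WO}(S_{V_{n+1}})$. The block of the least such proof gives an embedding
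$$j_n:S_{V_{n+1}}\to S_{V_n}\setminus\{\top\},$$
uniformly computable from the sequence. Then
$$\top>j_0(\top)>j_0j_1(\top)>\cdots$$
descends in $S_{V_0}$, contrary to Lemma 1. (Embeddings are composed in a similar way in [TW].)

**(c) Part 2 holds without soundness** [PW1, Theorem 5.16]. Here ill-founded ranks and order types count as $\infty$. If $T\supseteq\mathsf{ACA}_0^+$ is unsound, then by (4) it proves $\mathrm{WO}(L)$ for an ill-founded linear order $L$. So $|T|=\infty$. Lemma 3 does not assume that $L$ is really well-founded, so it gives $\operatorname{rk}(T)=\infty$.

**(d) Other base theories** [PW1, Theorems 3.3 and 5.17]. Let $B\supseteq\mathsf{RCA}_0$ be finitely axiomatized. Let "theory" now mean an extension of $B$. Restrict soundness, reflection and $\pi$ to formulas $\forall X\,\psi$ with $\psi\in\Pi^0_3$. Put
$$B^+=B+\mathsf{ACA}_0+\text{“every set lies in a coded }\omega\text{-model of }B\text{”}.$$
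Then part 1 is provable in $\mathsf{RCA}_0$, and part 2 holds for all $T\supseteq B^+$.

To see this, note that $\mathrm{WO}(e)$ and $\mathrm{RFN}(V)$ have the restricted form. The proofs of Lemma 1 and of (b) use only $\Sigma^0_1$ induction and $\Delta^0_1$ comprehension.

In Lemma 3, replace $\mathsf{ACA}_0$ by $B$ and $\mathsf{ACA}_0^+$ by $B^+$. The model $M$ may now lack a full satisfaction relation. However, we need satisfaction only for instances of subformulas of $B$, $\varphi$, $\pi$ and (2). These are finitely many fixed formulas, so this partial satisfaction relation is arithmetical in $M$. The soundness theorem holds for such relations too [S, Theorem II.8.10]. The rest is unchanged. The extra soundness hypothesis on $B$ in [PW1, Theorem 5.17] is not needed.

## 5. Iterated reflection

**Theorem B** ([PW1, Theorem 1.5]). *Let $(R_\xi)_{\xi\le\alpha}$ be theories such that each $R_\xi$ is axiomatized by $\mathsf{ACA}_0+\{\mathrm{RFN}(R_\eta):\eta<\xi\}$. Then $\operatorname{rk}(R_\xi)=\xi$ and $|R_\xi|=\varepsilon_\xi$ for all $\xi\le\alpha$.*

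This covers the progressions of [PW1] along any well-founded notation system. No uniformity in $\xi$ is assumed.

The case $\xi=0$ is Gentzen's theorem $|\mathsf{ACA}_0|=\varepsilon_0$. We use its two halves in the following classical forms.

- **(G1)** $\mathsf{ACA}_0$ proves that if $L$ is a well-order, then so is $\omega^L$ [G].
- **(G2)** If $\varepsilon$ is an $\varepsilon$-number and $K$ is a primitive recursive well-order of type less than $\varepsilon$, then $|\mathsf{ACA}_0+\mathrm{WO}(K)|\le\varepsilon$.

We need only the truth of (G2), not its provability in any theory. We recall how it follows from the standard lemmas on $\omega$-logic [P, §§1.3 and 2.1.2].

Suppose $\mathsf{ACA}_0+\mathrm{WO}(K)\vdash\mathrm{WO}(L)$. Let $P$ be $\mathsf{PA}(X)$ plus the linearity of $K$ and the schema of transfinite induction along $K$. Any model of $P$, with its parametrically definable sets, is a model of $\mathsf{ACA}_0+\mathrm{WO}(K)$. So $P$ proves $\mathrm{TI}(L,X)$, transfinite induction along $L$ for the predicate $X$.

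Every axiom of $P$ has an $\omega$-derivation of height below $\operatorname{otp}(K)+\omega\cdot2$. Hence $\mathrm{TI}(L,X)$ has a derivation of finite cut rank and height below $\varepsilon$. Lowering the cut rank by one changes a height $h$ to at most $2^h$, so there is a cut-free derivation of some height $h<\varepsilon$. The boundedness theorem gives $\operatorname{otp}(L)\le2^h<\varepsilon$.

*Proof of Theorem B.* By induction, all axioms of each $R_\xi$ are true, so $R_\xi$ is sound. Clearly $\operatorname{rk}(R_\xi)\ge\xi$.

By (G1), the provable well-orders of a sound theory $T$ are closed under $L\mapsto\omega^{L+1}$. So $|T|$ is an $\varepsilon$-number. Corollary 2 and induction along $\prec$ then give $\varepsilon_{\operatorname{rk}(T)}\le|T|$. Thus
$$\varepsilon_\xi\le\varepsilon_{\operatorname{rk}(R_\xi)}\le|R_\xi|,$$
and it remains to prove $|R_\xi|\le\varepsilon_\xi$. We do this by induction on $\xi$.

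First, $\mathsf{ACA}_0$ proves the converse of Lemma 1. Assume $\mathrm{WO}(S_V)$, and suppose $V\vdash\pi(\bar x)$. By (4), $V\vdash\mathrm{WO}(\overline{k(x)})$, so the linear order $k(x)$ embeds into $S_V$. It is therefore a well-order, and (4) gives $\pi(x)$.

A proof uses only finitely many axioms. So each theorem of $R_\xi$ follows from $\mathsf{ACA}_0+\mathrm{WO}(K)$, where $K$ is a finite, possibly empty, sum of orders $S_{R_\eta}$ with $\eta<\xi$. By the induction hypothesis and §4(a), each block of $S_{R_\eta}$ has type at most $\varepsilon_\eta$. Hence
$$\operatorname{otp}(S_{R_\eta})\le\varepsilon_\eta\cdot\omega+1<\varepsilon_\xi.$$
So $\operatorname{otp}(K)<\varepsilon_\xi$, and (G2) gives $|R_\xi|\le\varepsilon_\xi$. ∎
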